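\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\per}{per}
\newcommand{\ab}[1]{\mathcal A_{#1}}
\newcommand{\AS}{\mathcal A_g^{\Sigma}}
\newcommand{\AVOR}[1]{\mathcal A_{#1}^{\mathrm{Vor}}}
\def\cX{\mathcal X}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\LL{\mathbb L}
\def\Qb{\overline{\Q}}
\def\Wb{\overline W}
\numberwithin{equation}{section}

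\begin{document}

\title[Griffiths groups of toroidal compactifications]{Griffiths groups of the toroidal compactifications of $\mathcal A_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for large $g$ the homologically trivial cycles modulo algebraic equivalence form a group of infinite rank on every smooth projective toroidal compactification of $\ab g$, and also on the perfect cone, central cone and second Voronoi compactifications. On the second Voronoi compactification this happens in codimension $10$ for all $g\geq 17$.
\end{abstract}
\maketitle

\section{Introduction}

Every admissible fan $\Sigma$ in the cone of positive semidefinite forms in $g$ variables defines a toroidal compactification $\AS$ of the moduli space $\ab g$ of principally polarized abelian varieties. The classical choices are the perfect cone, the central cone and the second Voronoi fan; see \cite{Nam}. In genus $3$ they agree. Hulek and Tommasi \cite{HT}, using Van der Geer's computation of the Chow ring \cite{vdG}, proved that the rational cycle map of $\AVOR 3$ is an isomorphism.

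How much of this remains true in higher genus? For large $g$ there is cohomology which is not of Tate type, and there are holomorphic forms; see Canning, Petersen and Ta\"\i bi \cite{CPT}. So the cycle map is not surjective, and by the theorem of Mumford and Roitman it has a large kernel on complex zero-cycles. But zero-cycles of degree $0$ are algebraically trivial, and that argument says nothing over $\Qb$. It leaves open whether cohomology detects all cycles up to algebraic equivalence, or all cycles defined over $\Qb$, and even whether these groups have finite rank.

We show that the answer is negative. Let $\Griff^c(X)$ be the group of homologically trivial cycles of codimension $c$ on $X$ modulo algebraic equivalence, tensored with $\Q$. Put $n=\dim\ab g=g(g+1)/2$.

\begin{thm}\label{thm1}
\textup{(i)} Let $g\geq 444$ and let $\AS$ be any smooth projective toroidal compactification. Then $\Griff^c(\AS)$ has infinite dimension for $g+428\leq c\leq n-g-427$.

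\textup{(ii)} Let $g\geq 76$ and let $\AS$ be the perfect cone, the central cone or the second Voronoi compactification. Then $\Griff^c(\AS)$ has infinite dimension for $g+60\leq c\leq 2g-16$.
\end{thm}

For the compactification studied in \cite{HT} one can lower the genus, and the codimension need not grow with $g$.

\begin{thm}\label{thm2}
The space $\Griff^{10}(\AVOR g)$ has infinite dimension for all $g\geq 17$. For each $c\geq 7$ with $c\neq 8$, the space $\Griff^c(\AVOR g)$ has infinite dimension for all $g\geq 2c+s(s+8)$, where $s=1+\lceil\log_2(2c-5)\rceil$.
\end{thm}

As in \cite{HT}, we use the stratification by torus rank. The two theorems are deduced in Section~\ref{proofmain} from three propositions, whose proofs fill the remaining sections. We note one consequence.

\begin{cor}
Let $g\geq 444$ and let $\AS$ be smooth and projective. The rational Chow ring of $\AS$ over $\Qb$ is not finitely generated, and the kernel of its cycle map has infinite dimension.
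\end{cor}
\begin{proof}
The cycles which we construct are defined over $\Qb$. A finitely generated graded $\Q$-algebra with $\Q$ in degree $0$ is finite-dimensional in each degree.
\end{proof}

Our cycles are built from Heegner cycles on Kuga--Sato varieties. Schoen \cite{Schoen} discovered that these can generate Griffiths groups of infinite rank. His result was extended in \cite{Besser}, \cite{BDLP} and by Lilienfeldt \cite{Lil}, who treats Kuga--Sato varieties of level at least $5$. Payne \cite{Payne} discusses it in connection with the Chow groups of moduli spaces of curves. We need the statement for the motives of level one, and prove it in Section~\ref{heegner} by the method of these authors.

The new point is the passage to $\AS$. Kuga--Sato varieties appear in the boundary only modulo the stabilizer of a cone, and this group may kill the relevant cohomology. Moreover, a class on a stratum may die in $\AS$. For Theorem~\ref{thm1} we avoid the first problem by twisting with a semi-invariant polynomial in theta classes, and the second by computing an excess intersection. The role of the top Hodge class in this computation is modelled on the study of product loci by Canning, Oprea and Pandharipande \cite{COP}. For Theorem~\ref{thm2} we construct rays of the Voronoi fan with small stabilizer.

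All our cycles lie in the boundary, so we prove nothing about the Chow ring of $\ab g$ itself. We do not claim that the bounds on $g$ are optimal.

We work with stacks. All fans are assumed projective, so that by passing to level $3$ our stacks become quotients of quasi-projective varieties by finite groups. Cycles and cohomology have rational coefficients unless stated otherwise, and hence agree with those of the coarse spaces. For singular $X$ the cycle map takes values in homology.

\subsection*{Notation}\ \\[4pt]
\begin{tabular}{lp{9.6cm}}
$\cX_g$ & universal abelian variety over $\ab g$\\[1pt]
$W_k$ & $k$-th fibre power of $\cX_1$ over $\ab 1$, for even $k>0$\\[1pt]
$\Wb_k$ & its smooth compactification, the quotient of the Kuga--Sato variety of level $3$ by its covering group\\[1pt]
$S_{k+2}$ & cusp forms of weight $k+2$ for $\SL_2(\Z)$\\[1pt]
$\omega_f$ & the form $f(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_k$ on $\Wb_k$, for $f\in S_{k+2}$
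\end{tabular}

\section{The strata and the plan of the proof}

\subsection{Boundary strata}\label{strata}
We recall the structure of the boundary from \cite[Ch.~IV]{FC}. Let $\sigma\in\Sigma$ be a cone whose relative interior consists of positive definite forms on a lattice $L$ of rank $r$, and let $\Gamma\subset\GL(L)$ be its stabilizer. The Poincar\'e bundle attaches to each $\mu\in\Sym^2L$ a line bundle on the abelian scheme $\Hom(L,\cX_{g-r})$, additively in $\mu$. These line bundles define a torus bundle. Along the stratum of $\sigma$, the stack $\AS$ is modelled on the torus embedding of this bundle given by $\sigma$, divided by $\Gamma$. The stratum itself is the quotient by $\Gamma$ of a torus bundle over $\Hom(L,\cX_{g-r})$ with fibres of dimension $r(r+1)/2-\dim\sigma$.

The strata of the basic cones form a smooth open substack of $\AS$. It is defined over $\Qb$, since it is also open in the compactification given by a suitable basic refinement of $\Sigma$.

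The \emph{principal cone} in $g$ variables is spanned by the forms $(y_a-y_b)^2$ for $0\leq a<b\leq g$, where $y_0=0$. It is basic and belongs to all three classical fans \cite{Nam}.

\subsection{Abel--Jacobi classes}\label{aj}
Fix $K=\Q(i)\subset\Qb\subset\C$ and put $G=\Gal(\Qb/K)$. We use the following version $\cR$ of Jannsen's category of mixed realizations. An object is a finite free module $V$ over the finite ad\`eles, with an action of an open subgroup of $G$. In addition, for each $K$-embedding $\iota\colon\Qb\to\C$ it has a $\Q$-form $V_\iota$ carrying a mixed Hodge structure. Morphisms commute with some open subgroup of $G$ and induce morphisms of all the mixed Hodge structures. The category $\cR$ is abelian and $\Q$-linear, and its spaces of morphisms have finite dimension.

Let $U$ be smooth over $\Qb$. The cohomology sequence with supports attaches to a homologically trivial cycle of codimension $c$ its Abel--Jacobi class in
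$$\Ext^1_{\cR}\bigl(\Q,H^{2c-1}(U)(c)\bigr);$$
see \cite[\S9]{Jannsen}. This class respects rational equivalence, pull-back and proper push-forward, and is compatible with correspondences from smooth proper stacks.

Let $\varepsilon$ be the projector for the character $\det$ of the group of signed permutations acting on $\Wb_k$. By \cite{Scholl}, the space $\varepsilon H^*(\Wb_k)$ is concentrated in degree $k+1$, where it is the parabolic cohomology of weight $k+2$. We set
$$M_k=\varepsilon H^{k+1}(\Wb_k)(k/2+1).$$
Over $\C$ it is spanned by the forms $\omega_f$ and their conjugates. Thus it has Hodge types $(k/2,-k/2-1)$ and $(-k/2-1,k/2)$. A morphism from $M_k$ is injective as soon as it is injective on the forms $\omega_f$, because its kernel is a Hodge substructure.

\subsection{Three propositions}
The following statements will be proved in Sections~\ref{heegner}--\ref{rankg1}.

\begin{prop}\label{propheegner}
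If $S_{k+2}\neq 0$, then the Abel--Jacobi classes of the cycles $\varepsilon Z$ of codimension $k/2+1$ on $\Wb_k$ over $\Qb$ span an infinite-dimensional subspace of $\Ext^1_\cR(\Q,M_k)$.
\end{prop}

We say that $M_k$ \emph{occurs in $U$ in codimension $c$} if some cycle on $\Wb_k\times U$, defined over $\Qb$, induces an injection $M_k\to H^{2c-1}(U)(c)$.

\begin{prop}\label{proprank10}
Suppose that either $\Sigma$ is basic and $\sigma\in\Sigma$ is any cone of rank $10$ and dimension $55$, or that $\Sigma$ contains the principal cone and $\sigma$ is the principal cone in $10$ variables. Let $\Gamma$ be the stabilizer of $\sigma$. Let $\varphi\neq 0$ be a homogeneous polynomial on the span of $\sigma$ with $\gamma^*\varphi=\det(\gamma)\varphi$ for all $\gamma\in\Gamma$, and put $d=55+\deg\varphi$. If $g\geq d+11$, then $M_{10}$ occurs in codimension $g+d-5$ in the union of the strata of the basic cones.
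\end{prop}

\begin{prop}\label{proprankg1}
For each pair $(g,c)$ in Theorem~\ref{thm2}, the object $M_{2c-4}$ occurs in codimension $c$ in a smooth open substack of $\AVOR g$.
\end{prop}

\subsection{Proof of the main theorems}\label{proofmain}

\begin{lem}\label{criterion}
Let $U\subset\AS$ be a smooth open substack defined over $\Qb$. If $M_k\neq 0$ occurs in $U$ in codimension $c$, then $\Griff^c(\AS)$ has infinite dimension.
\end{lem}
\begin{proof}
Put $H=H^{2c-1}(U)(c)$, and let $H'\subset H$ be the largest subobject whose Hodge types are among $(-1,0)$ and $(0,-1)$. An algebraically trivial cycle is a sum of images of divisors of degree $0$ on smooth projective curves under correspondences. Its Abel--Jacobi class therefore vanishes in $\Ext^1_\cR(\Q,H/H')$.

Comparing Hodge types, we see that $M_k\to H/H'$ is still injective. The kernel of
$$\Ext^1_\cR(\Q,M_k)\longrightarrow\Ext^1_\cR(\Q,H/H')$$
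is a quotient of $\Hom_\cR(\Q,H/(H'+M_k))$, so it has finite dimension. By Proposition~\ref{propheegner} there are infinitely many cycles of codimension $c$ on $U$ which are independent modulo algebraic equivalence over $\Qb$. They stay independent over $\C$, since an algebraic equivalence can be spread out and specialized. Their closures in $\AS$ are then independent as well. As the homology of $\AS$ has finite dimension, a subspace of finite codimension of their span is homologically trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\sigma$ as in Proposition~\ref{proprank10}, and let $\mu_1,\dots,\mu_{55}$ be the linear functions dual to its primitive generators. An element of $\Gamma$ which fixes all quadratic forms is $\pm1$, and $\det(-1)=1$. So $\Gamma/\pm1$ permutes the $\mu_i$ faithfully, and $\det$ is a character of this group. If $m$ is a monomial in the $\mu_i$ with trivial stabilizer, then
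$$\varphi=\sum_{\gamma\in\Gamma/\pm1}\det(\gamma)\,\gamma^*m$$
is non-zero and transforms as required. Multiplying by powers of $\sum\mu_i$, we also obtain such polynomials in every higher degree.

(i) By Minkowski's theorem the order of $\Gamma\subset\GL_{10}(\Z)$ divides $2^{18}\cdot3^6\cdot5^2\cdot7\cdot11$. A strictly decreasing chain of subgroups of $\Gamma/\pm1$ thus has at most $27$ steps. After renumbering, only the identity fixes each of $\mu_1,\dots,\mu_{27}$. We take $m=\mu_1\mu_2^2\cdots\mu_{27}^{27}$, so that $d=55+378=433$. For $g\geq444$, Proposition~\ref{proprank10} shows that $M_{10}$ occurs in $\AS$ in codimension $c_0=g+428$. By the hard Lefschetz theorem it occurs in all codimensions from $c_0$ to $n+1-c_0$. Since $S_{12}\neq0$, Lemma~\ref{criterion} applies.

(ii) Here $\Gamma/\pm1$ is the symmetric group on $11$ letters, and the $\mu_i$ correspond to the edges of the complete graph. Let $m$ be the product over the edges of a tree made of three paths of lengths $1$, $2$ and $7$ with a common end. This tree has $11$ vertices and no non-trivial automorphism. Hence every $d$ with $65\leq d\leq g-11$ is allowed, and we conclude as before.
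\end{proof}

Theorem~\ref{thm2} follows from Proposition~\ref{proprankg1} and Lemma~\ref{criterion}, because $S_{2c-2}\neq0$ for $c=7$ and for $c\geq9$.

\section{Heegner cycles}\label{heegner}

In this section we prove Proposition~\ref{propheegner}, following the strategy of \cite{Schoen,BDLP,Lil}.

Let $E$ be an elliptic curve over $\Qb$ whose endomorphism ring is a non-maximal order in $K$, of discriminant $D$. Let $\Delta_E\subset E^2$ be the graph of the endomorphism $i\sqrt{|D|}$, and let $Z_E$ be the image of $\varepsilon(\Delta_E^{k/2})$ under $E^k\to\Wb_k$. It is homologically trivial, since $\varepsilon H^{k+2}(\Wb_k)=0$. Let $\cD$ be the $\Q$-vector space with basis the isomorphism classes of such curves. The group $G$ permutes this basis, compatibly with $E\mapsto Z_E$.

We restrict these cycles to $W_k$. Let $\LL$ be the local system on $\ab1$ with fibres $\LL_E=\Sym^kH^1(E)(k/2)$. For a finite set $T$ of curves as above put $P_T=H^1(\ab1\setminus T,\LL)(1)$, and put $P=P_\emptyset$. The $\varepsilon$-part of the Gysin sequence for the fibres of $W_k$ over $T$ is
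$$0\longrightarrow P\longrightarrow P_T\xrightarrow{\ \mathrm{res}\ }\bigoplus_{E\in T}\LL_E\longrightarrow0.$$
The Abel--Jacobi class on $W_k$ of $\sum n_EZ_E$ is the pull-back of this extension along $(n_Ec_E)_{E\in T}$, where $c_E\in\LL_E$ is the class of $\varepsilon(\Delta_E^{k/2})$. Write $E=\C/(\Z+\Z\tau)$, and let $Q_\tau(z)$ be the primitive integral quadratic polynomial with root $\tau$ and positive leading coefficient. If $\LL_E$ is identified with the polynomials of degree at most $k$, then $c_E$ equals $Q_\tau^{k/2}$ up to a non-zero factor depending only on $k$.

Let $\cD_0\subset\cD$ be the kernel of the resulting map to $\Ext^1_\cR(\Q,P)$. It suffices to prove that $\cD/\cD_0$ has infinite dimension. By definition, $\sum n_E[E]$ lies in $\cD_0$ if and only if $(n_Ec_E)$ is the residue of an ad\`elic class which is fixed by an open subgroup of $G$ and is a Hodge class for every $\iota$. Since $G$ permutes the embeddings $\iota$, the subspace $\cD_0$ is $G$-stable.

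Hecke operators give the Manin--Drinfeld splitting $P=M_k\oplus\Q(-k/2)$. Let $\Lambda$ be the projection to $M_k$ of the lattice of integral classes in $P$, for our fixed embedding $\Qb\subset\C$. Put $G_0=\Gal(\Qb/K^{\mathrm{ab}})$.

\begin{lem}\label{torsion}
The group $(\Lambda\otimes\Q/\Z)^{G_0}$ is finite.
\end{lem}
\begin{proof}
We use two facts from \cite{Ribet} about eigenforms of level one. Their $\ell$-adic representations are absolutely irreducible on every open subgroup. For almost all $\ell$, the image of each residual representation contains a conjugate of $\SL_2(\F_\ell)$.

Since $G/G_0$ is abelian, the first fact gives $(\Lambda\otimes\Q_\ell)^{G_0}=0$. So every primary part of our group is finite. The group $\Gal(K^{\mathrm{ab}}/\Q)$ is solvable and $\SL_2(\F_\ell)$ is perfect for $\ell\geq5$. Hence the second fact also holds for the image of $G_0$, and $(\Lambda/\ell\Lambda)^{G_0}=0$ for almost all $\ell$.
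\end{proof}

Define $I_\tau\in S_{k+2}^*$ by
$$I_\tau(f)=\int_\tau^{i\infty}f(z)\,Q_\tau(z)^{k/2}\,dz.$$

\begin{lem}\label{discrete}
There is a discrete subgroup of $S_{k+2}^*$ which contains $I_\tau-I_{\tau'}$ whenever the corresponding curves satisfy $[E]-[E']\in\cD_0$.
\end{lem}
\begin{proof}
Let $T=\{E,E'\}$. A holomorphic form of top degree on $\Wb_k$ defines, by integration over relative chains, a class in $F^{k+1}H_c^{k+1}$ of any dense open subset. Pairing with the forms $\omega_f$ thus gives a map $\per\colon P_T\to S_{k+2}^*$ which vanishes on $F^0$. In particular it vanishes on $\Q(-k/2)$. By the Eichler--Shimura theorem it identifies $M_k\otimes\R$ with $S_{k+2}^*$, so $\per(\Lambda)$ is discrete.

The locally finite chain $[\tau,i\infty)\otimes Q_\tau^{k/2}-[\tau',i\infty)\otimes Q_{\tau'}^{k/2}$ is Poincar\'e dual to an integral class $b\in P_T$. Its residue is a multiple of $c_E-c_{E'}$. After normalizing $\per$ by a constant depending only on $k$, we have $\per(b)=I_\tau-I_{\tau'}$.

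By assumption there is a rational class $e\in F^0P_T$ with the same residue as $b$, which is fixed by an open subgroup of $G$. By the theory of complex multiplication, $G_0$ fixes the points of $T$ and the classes $c_E$ and $c_{E'}$. For $\gamma\in G_0$ the ad\`elic class $\gamma e-e$ lies in $P$ and is fixed by an open subgroup. As $P$ has weights $-1$ and $k$, it vanishes. So $G_0$ fixes $e$.

Put $u=b-e\in P$. For $\gamma\in G_0$ the class $\gamma u-u=\gamma b-b$ is integral at every prime and has residue $0$. By the Gysin sequence with $\Z_\ell$-coefficients, its projection to $M_k$ lies in $\Lambda\otimes\widehat\Z$. The projection of $u$ therefore defines an element of $(\Lambda\otimes\Q/\Z)^{G_0}$. If $m$ is the order of this group, then
$$I_\tau-I_{\tau'}=\per(b)=\per(u)\in m^{-1}\per(\Lambda).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propheegner}]
Suppose that $\cD/\cD_0$ has finite dimension. Then an open subgroup $G'\subset G$ acts trivially on it. Fix a prime $p>[G:G']+1$. For an integer $y\geq2$ consider the points
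$$\tau_j=j/p+iy,\qquad 1\leq j\leq p-1.$$
The polynomials $Q_{\tau_j}=p^2z^2-2pjz+j^2+p^2y^2$ all have discriminant $-4p^4y^2$. So the corresponding curves lie in one $G$-orbit, and two of them, with indices $j\neq j'$, lie in one $G'$-orbit. Their difference belongs to $\cD_0$.

Now $Q_{\tau_j}(\tau_j+it)=-p^2t(t+2y)$. For $f=\sum a_mq^m$ and $y\to\infty$ we get
$$I_{\tau_j}(f)=i(-p^2)^{k/2}e^{-2\pi y}J(y)\bigl(a_1e^{2\pi ij/p}+O(e^{-2\pi y})\bigr),$$
where $J(y)=\int_0^\infty e^{-2\pi t}(t(t+2y))^{k/2}dt$ is positive and $O(y^{k/2})$. Hence $I_{\tau_j}-I_{\tau_{j'}}$ tends to $0$. Taking an eigenform with $a_1=1$ shows that it is non-zero for large $y$. This contradicts Lemma~\ref{discrete}.
\end{proof}

\section{Torus rank $10$}\label{rank10}

We now prove Proposition~\ref{proprank10}. Let $U$ be the union of the strata of the basic cones. Put $L=\Z^{10}$, $h=g-10$ and $W=W_{10}=\Hom(L,\cX_1)$. The stratum of $\sigma$ is the quotient of $S=\Hom(L,\cX_h)$ by $\Gamma$.

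The first Chern classes of the line bundles of Section~\ref{strata} define a $\Gamma$-equivariant ring homomorphism $\vartheta$ from the polynomials on the span of $\sigma$ to $CH^*(S)$. Let $\mu_1,\dots,\mu_{55}\in\Sym^2L$ be dual to the generators of $\sigma$. The normal bundle of $S\to U$ is a sum of $55$ line bundles, and its top Chern class is $\pm\vartheta(\mu_1\cdots\mu_{55})$.

Consider the map
$$N^\circ=W\times\Hom(L,\cX_{h-1})\longrightarrow S,\qquad\bigl((E,w),(B,b)\bigr)\longmapsto\bigl(E\times B,(w,b)\bigr).$$
Let $N$ be the normalization in $N^\circ$ of the closure of the image of $N^\circ$ in $W\times U$. It is finite over $W\times U$. The group $\Gamma$ acts on $N$, the map to $W$ is equivariant, and the map to $U$ is invariant.

\begin{lem}\label{branches}
Let $x\in U$ lie in the stratum of a cone $\sigma'$ of forms on a lattice $X$, over the point $(A,c)$ with $c\in\Hom(X,A)$. The points of $N$ above $x$ are given by
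\begin{enumerate}
\item[(a)] a splitting $A=E\times A'$ of polarized abelian varieties with $\dim E=1$, and
\item[(b)] a surjection $X\to L$ which identifies $\sigma$ with a face of $\sigma'$, and through which the component $c_E\colon X\to E$ factors.
\end{enumerate}
The image of such a point in $W$ is $(E,c_E)$. The stack $N$ is smooth and $N\to U$ is unramified. Its normal bundle $\cN$ has a subbundle $\mathbb E_1^\vee\otimes\mathbb E_{h-1}^\vee$, where $\mathbb E_1$ and $\mathbb E_{h-1}$ are the Hodge bundles of $E$ and of the semi-abelian extension of $B$. On $N^\circ$ the quotient is the normal bundle of $S\to U$.
\end{lem}
\begin{proof}
The framed branches at $x$ of the closure of the stratum of $\sigma$ correspond to the surjections $X\to L$ which identify $\sigma$ with a face of $\sigma'$. Fix one, with kernel $X'$. Near $x$ write the period matrix in blocks indexed by $A$, $X'$ and $L$. On this branch the $L\times L$ block is forgotten. The blocks indexed by $A$ and $X'$ form the period matrix of the abelian variety of dimension $h$.

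Take an arc in $N^\circ$ which converges in $W$, and which tends to $x$ along this branch. Its elliptic factor has good reduction. The degeneration data of a product are the product of the degeneration data \cite[Ch.~III]{FC}. So we obtain a splitting as in (a), and along the arc the $h-1$ entries of the period matrix which pair $E$ with $A'$ and with $X'$ vanish, for a suitable choice of coordinates. In particular (b) holds. Conversely, given (a) and (b), the general point of the locus where these entries vanish comes from $N^\circ$.

These $h-1$ entries are part of a system of coordinates on $\Hom(X,\cX_{\dim A})$, and our branch is smooth over that space. They therefore cut out a smooth substack of the branch, which is a local branch of $N$. Its conormal bundle in our branch is generated by their differentials. Under the Kodaira--Spencer isomorphism, these differentials are the products of a generator of $\mathbb E_1$ with the invariant forms of $A'$ and of the torus $\Hom(X',\mathbb G_m)$. Those forms give a frame of $\mathbb E_{h-1}$. Hence the usual identification of the conormal bundle of the product locus with $\mathbb E_1\otimes\mathbb E_{h-1}$ extends across the boundary.
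\end{proof}

Extend the pull-back of $\vartheta(\varphi)$ from $N^\circ$ to a class $\overline\varphi\in CH^{\deg\varphi}(N)$. Push it forward to $W\times U$ and extend it to a cycle $\xi$ on $\Wb_{10}\times U$. All this can be done over $\Qb$. The rank of $\cN$ is $55+h-1$, so $\xi$ raises codimensions by $d+h-1$. It thus induces a map
$$\xi_*\colon M_{10}\longrightarrow H^{2c-1}(U)(c),\qquad c=6+d+h-1=g+d-5.$$
Let $\omega$ be the form $\omega_f$ for a generator $f$ of $S_{12}$. We have to show that $\xi_*\omega\neq0$, and we do so by integrating over a test family.

Put $R=\varphi\mu_1\cdots\mu_{55}$. This is a non-zero polynomial of degree $d$. The squares of the linear forms $y_a-y_b$, $0\leq a<b\leq10$, span the quadratic forms on $L$. So we can choose $v_1,\dots,v_d$ among these linear forms such that the polarization of $R$ satisfies
\begin{equation}\label{polar}
R(v_1^2,\dots,v_d^2)\neq0.
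\end{equation}
By assumption $d\leq h-1$. Let $V^\circ=(\cX_1)^d\times(\ab1)^{h-1-d}$, the product being taken over $\C$. It has dimension $d+h-1$, and its points consist of elliptic curves $E_1,\dots,E_{h-1}$ and points $z_j\in E_j$ for $j\leq d$. We map $V^\circ$ to $\Hom(L,\cX_{h-1})$ by
$$B=E_1\times\dots\times E_{h-1},\qquad b(l)=\bigl(v_1(l)z_1,\dots,v_d(l)z_d,0,\dots,0\bigr).$$
This gives a map $W\times V^\circ\to N^\circ$.

After passing to a level cover of $V^\circ$, compactifying and resolving, we obtain a smooth projective family $V\to W_0$ over a dense open $W_0\subset W$ with morphisms
$$V\longrightarrow\AS,\qquad V\longrightarrow(\overline{\mathcal A}_1)^{h-1}.$$

\begin{lem}\label{test}
The image of $V$ lies in $U$. Let $x$ be the image of a point of $V$ above $(E,w)\in W_0$, and let $(A,c)$ and $X$ be as in Lemma~\ref{branches}. Then $A$ is the product of $E$ and other elliptic curves. There is a surjection $X\to L$, identifying $\sigma$ with a face of the cone of $x$, through which $c_E$ factors and gives $w$. Every other component of $c$ has cyclic image.
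\end{lem}
\begin{proof}
Write the point as the limit of an arc in $W_0\times V^\circ$, and let $J$ be the set of $j$ for which $E_j$ degenerates. Then $X=L\oplus\Z^J$, and $A$ is the product of $E$ and the limits of the $E_j$ with $j\notin J$. The assertions about $c$ follow from the definition of $b$.

If $\Sigma$ is basic, then $U=\AS$. Otherwise $\sigma$ is the principal cone. For $j\in J$ let $\ell_j$ be the valuation of the Tate parameter of $E_j$, and let $t_j\in[0,\ell_j]$ be the valuation of a representative of $z_j$. For $j>d$ put $t_j=0$ and $v_j=0$. Let $x_j$ be the coordinates on $\Z^J$. Modulo forms on $L$, the valuations of the periods of the arc are given by
$$q_0=\sum_{j\in J}\bigl((\ell_j-t_j)x_j^2+t_j(x_j+v_j)^2\bigr).$$
The limit lies in the stratum of the smallest cone containing $q_0+tq$ for $t\gg0$, where $q$ is an interior point of $\sigma$.

If $v_j=y_a-y_b$, use $y'_j=x_j+y_a$ as a new coordinate. Then $x_j=y'_j-y_a$ and $x_j+v_j=y'_j-y_b$. Hence $q_0+tq$ lies in the principal cone in the coordinates $y_a,y'_j$. All faces of that cone are basic cones of $\Sigma$, so $x\in U$.
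\end{proof}

\begin{proof}[Proof of Proposition~\ref{proprank10}]
Pull $\xi$ back to $\Wb_{10}\times V$ and push it forward along $V\to W_0$. This gives a cycle class $\kappa$ of dimension $11=\dim W$ on $\Wb_{10}\times W_0$. The class $\kappa_*\omega$ is the integral of $\xi_*\omega$ over the fibres of $V$. So it is enough to show that $\kappa_*\omega\neq0$.

A component of $\kappa$ which does not dominate $\Wb_{10}$ annihilates $\omega$, since $\omega$ has top degree. A component which does not dominate $W_0$ disappears when we shrink $W_0$. Over $W\times W_0$ we represent $\kappa$ by the refined intersection product, which is supported on the image of $N\times_UV$.

Consider a component of this image which dominates both factors. At a very general point $((E',w'),(E,w))$ of it, both $w'\colon L\to E'$ and $w\colon L\to E$ are injective. Compare Lemmas~\ref{branches} and~\ref{test}, and recall that the decomposition of a principally polarized abelian variety into indecomposable factors is unique. As $w'$ does not have cyclic image, $E'$ is the factor $E$ of $A$. The two surjections $X\to L$ then have the same kernel, namely $\ker c_E$. So they differ by some $\gamma\in\GL(L)$. The cones $\sigma$ and $\gamma\sigma$ are faces of one cone and have the same span, and hence are equal. We conclude that $\gamma\in\Gamma$.

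The map $W\times V^\circ\to N^\circ$ extends to a map $\nu\colon V\to N$, because $V$ is normal and $N$ is finite over $W\times U$. We have just seen that the only components of $N\times_UV$ which matter are the sections $\gamma\circ\nu$ with $\gamma\in\Gamma$. Since $N\to U$ is unramified, they are open and closed in $N\times_UV$. By the excess intersection formula, the section $\gamma\circ\nu$ contributes the graph of $\gamma$ with the coefficient
$$m_\gamma=\int_{V_w}(\gamma\circ\nu)^*\bigl(\overline\varphi\cdot c_{\mathrm{top}}(\cN)\bigr).$$
Here $V_w$ is a general fibre of $V$, and we ignore a positive factor, independent of $\gamma$, which comes from generic stabilizers.

On $V_w$ the bundle $\mathbb E_1$ is trivial. By the uniqueness of semi-abelian extensions, $\mathbb E_{h-1}$ is the sum of the Hodge bundles of the factors of $(\overline{\mathcal A}_1)^{h-1}$. The top Chern class of the subbundle of $\cN$ found in Lemma~\ref{branches} is therefore a non-zero multiple of the class of a general fibre of $V_w\to(\overline{\mathcal A}_1)^{h-1}$. Such a fibre maps into $N^\circ$. So the choice of $\overline\varphi$ plays no role, and for a constant $a\neq0$ we have
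$$m_\gamma=a\det(\gamma)\int_{E_1\times\dots\times E_d}\vartheta(R).$$
For $\mu\in\Sym^2L$ the restriction of $\vartheta(\mu)$ to $E_1\times\dots\times E_d$ is, up to a fixed non-zero factor, $\sum_j\mu(v_j^2)\eta_j$, where $\eta_j$ is the class of a point on $E_j$. The integral is thus a non-zero multiple of $R(v_1^2,\dots,v_d^2)$. By \eqref{polar} we get $m_\gamma=\det(\gamma)m_1$ with $m_1\neq0$.

Finally, $\gamma^*\omega=\det(\gamma)\omega$. So all $\gamma$ contribute the same amount, and $\kappa_*\omega$ is a non-zero multiple of $\omega$. A non-zero holomorphic form on a smooth projective variety has non-zero class on every dense open subset \cite{Deligne}. This completes the proof.
\end{proof}

\section{Torus rank $g-1$}\label{rankg1}

A ray spanned by a form of rank $g-1$ defines a boundary divisor which lies over $\ab1$. We first show that a condition on the stabilizer is enough to make such a divisor contribute.

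\begin{lem}\label{ray}
Let $g\geq3$. Suppose that $\Sigma$ has a ray spanned by a positive definite form $q$ on a lattice $L$ of rank $g-1$. Suppose that $\Gamma=\Aut(L,q)$ preserves a sublattice $L'$ of even rank $k>0$ and acts on it with determinant $1$. Let $U$ be the union of $\ab g$ and the stratum $D$ of the ray. Then $M_k$ occurs in $U$ in codimension $k/2+2$.
\end{lem}
\begin{proof}
The substack $U$ is smooth and open. We have a $\Gamma$-cover $p\colon\widetilde D\to D$, where $\widetilde D$ is a torus bundle over $\Hom(L,\cX_1)$. Restriction to $L'$ gives a dominant equivariant map $\pi\colon\widetilde D\to W_k$. We use $\widetilde D$ as a correspondence. It acts by $i_*p_*\pi^*$, where $i\colon D\to U$ is the inclusion.

Let $0\neq f\in S_{k+2}$. The form $\pi^*\omega_f$ is non-zero, and it is $\Gamma$-invariant by the assumption on determinants. So $\alpha=p_*\pi^*\omega_f$ is a non-zero class in $F^{k+1}H^{k+1}(D)$. Consider the Gysin sequence
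$$H^{k+2}(\ab g)\xrightarrow{\ \mathrm{res}\ }H^{k+1}(D)(-1)\xrightarrow{\ i_*\ }H^{k+3}(U).$$
Suppose that $i_*\alpha=0$. Morphisms of mixed Hodge structures are strict, so $\alpha$ is the residue of a class in $F^{k+2}H^{k+2}(\ab g)$. Such a class is represented by a holomorphic form with logarithmic poles \cite{Deligne}.

Freitag and Pommerening \cite{FP} proved that a holomorphic form of degree less than $n$ on a Siegel modular variety of genus $g\geq2$ extends holomorphically to every smooth compactification. As $k+2\leq g+1<n$, our form has no residue. This contradicts $\alpha\neq0$.
\end{proof}

\begin{rem}
A general rational form has automorphism group $\pm1$. So Lemmas~\ref{ray} and~\ref{criterion} show that for $g\geq11$ every fan has a refinement $\Sigma$ for which $\Griff^7(\AS)$ has infinite dimension.
\end{rem}

It remains to find suitable rays in the second Voronoi fan. Two positive definite forms lie in the relative interior of the same cone of this fan if and only if they have the same Delaunay decomposition. The fan in genus $g$ induces the fan in genus $g-1$ on the forms with a given kernel of rank $1$; see \cite{Nam}.

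Let $C\subset\F_2^r$ be a non-zero code in which all non-zero words have even weight at least $8$. We use the lattice
$$L(C)=\Bigl\{x\in\Z^r: x\bmod2\in C,\ \sum x_i\equiv0\bmod4\Bigr\}$$
with the form $q=\sum x_i^2$. This is Construction B of \cite[Ch.~5]{CS}. The lattice maps onto $C$ and has minimum $8$. The vectors $\pm2e_i\pm2e_j$ with $i\neq j$ are minimal.

\begin{lem}\label{rigid}
The form $q$ on $L(C)$ spans a ray of the second Voronoi fan.
\end{lem}
\begin{proof}
Let $u$ and $v$ be orthogonal minimal vectors. The points $0,u,v,u+v$ lie on a sphere with centre $(u+v)/2$. A lattice point $x$ strictly inside this sphere would satisfy $q(x)+q(u+v-x)<16$. Then $x$ would be $0$ or $u+v$, which is absurd. So the four points are vertices of one Delaunay cell.

Let $q'$ have the same Delaunay decomposition as $q$. It agrees with an affine function on these four points, so $u$ and $v$ are also orthogonal for $q'$. The pairs $2e_i+2e_j$, $2e_i-2e_j$ show that all values $q'(e_i)$ are equal. The pairs $2e_i\pm2e_j$, $2e_l\pm2e_m$ with four distinct indices show that the $e_i$ are orthogonal for $q'$. Hence $q'$ is a multiple of $q$.
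\end{proof}

\begin{lem}\label{auto}
Suppose that all words of $C$ vanish in the last coordinate. Let $A$ be the support of a word of $C$, and suppose that $\Aut(C)$ preserves $A$ and acts on it by even permutations. Then $\Aut(L(C))$ preserves the span of the $e_i$ with $i\in A$ and acts on it with determinant $1$.
\end{lem}
\begin{proof}
Write $L=L(C)$. The vectors $4e_i$ lie in $L$ and are congruent modulo $2L$. Let $v_1,\dots,v_r$ be their images under an automorphism. The last coordinates of the $v_i$ are even and congruent modulo $4$. Their squares add up to $16$, because the $v_i$ form an orthogonal basis of vectors of norm $16$. Since $r>4$, these coordinates are divisible by $4$, and one of the $v_i$ is $\pm4e_r$.

Every $v_i/2$ is therefore a vector of norm $4$ in $2e_r+L$. Its reduction modulo $2$ is a word of weight at most $4$, and so is zero. Hence $v_i=\pm4e_j$ for some $j$, and the automorphism is a signed permutation.

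The underlying permutation preserves $C$, and thus $L$. So the change of signs preserves $L$ too. If it takes place on the set $T$, then $\sum_{i\in T}x_i$ is even for all $x\in L$. In particular $|T\cap A|$ is even, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proprankg1}]
Put $r=g-1$ and $k=2c-4$. By Lemmas~\ref{ray} and~\ref{rigid}, we need a code $C$ of length $r$ such that $\Aut(L(C))$ acts with determinant $1$ on a sublattice of rank $k$.

First let $c=10$, so that $k=16$. Take the Reed--Muller code of affine functions on $A=\F_2^4$, extended by $r-16$ zero coordinates. Its non-zero words have weight $8$ or $16$. Its automorphisms act on $A$ through the affine group of $\F_2^4$. This group is perfect and hence consists of even permutations. For $r\geq17$ we apply Lemma~\ref{auto}. For $r=16$ the lattice $L(C)$ is the Barnes--Wall lattice. Its automorphism group $2_+^{1+8}.\,\Omega_8^+(2)$ is perfect (see \cite[Ch.~4, \S10]{CS}), so it lies in $\SL_{16}(\Z)$.

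Now let $k\geq10$ be any even number, and $s=1+\lceil\log_2(k-1)\rceil$. Choose a set $A\subset\F_2^s$ of $k$ vectors, exactly one of which has last coordinate $1$. No non-zero translation preserves $A$. Index the coordinates by a disjoint union $A\sqcup B_1\sqcup\dots\sqcup B_s\sqcup B_0$ with $B_0\neq\emptyset$. To $(t_0,t)\in\F_2\times\F_2^s$ we attach the word whose entry is
$$t_0+\langle a,t\rangle\ \text{ at }a\in A,\qquad t_i\ \text{ on }B_i\ (1\leq i\leq s),\qquad 0\ \text{ on }B_0.$$
Choose $|B_i|\in\{2i+6,2i+7\}$ such that all words have even weight. This can be done whenever $r\geq k+s(s+8)+1$, and so for all $g$ in the stated range. All non-zero words have weight at least $8$, and $A$ is the support of a word.

An automorphism of the code permutes the coordinate functions on $C$ and preserves their multiplicities. The functions $t_1,\dots,t_s$ have distinct multiplicities greater than $1$, and the other non-zero ones have multiplicity $1$. So the automorphism fixes $t_1,\dots,t_s$. It therefore acts on $A$ by a translation, that is, trivially. Lemma~\ref{auto} now completes the proof.
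\end{proof}

\end{document}
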